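\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Wronskians and denominators in dimension $2$]{Wronskians and denominators of vector-valued modular forms of dimension $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Franc and Mason: if a $2$-dimensional vector-valued modular form on $\SL_2(\ZZ)$ has rational Fourier coefficients with bounded denominators, then its components are modular forms on a congruence subgroup. The proof works with leading coefficients and Wronskians. It needs no differential equation, no hypergeometric series and no structure theory of vector-valued modular forms.
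\end{abstract}
\maketitle

\section{Introduction}

Let $\rho$ be a homomorphism from $\Gamma=\SL_2(\ZZ)$ to $\GL_2(\CC)$, and let $k\in\ZZ$. By a \emph{vector-valued modular form} of weight $k$ for $\rho$ we mean a column $F={}^t(f_1,f_2)$ of holomorphic functions on the upper half-plane such that
\[
F|_k\gamma=\rho(\gamma)F\quad(\gamma\in\Gamma),\qquad f_i\in q^{m_i}\CC[[q]],\quad q=e^{2\pi i\tau}.
\]
When $f_i\neq0$ we take $m_i$ to be its leading exponent, and call it the \emph{order} of $f_i$. Orders may be negative, so poles at the cusps are allowed. We assume throughout that the orders are rational. For forms with rational Fourier coefficients this is automatic, by \cite{AM} or by Lemma \ref{l:rational} below. Such a form has \emph{bounded denominators} if some nonzero integer multiple of it has integral coefficients.

\medskip
Mason conjectured that bounded denominators occur only when $f_1$ and $f_2$ are modular on a congruence subgroup, and he proved this for all but finitely many irreducible $\rho$ \cite{M3}. Franc and Mason \cite{FM} proved it for all $\rho$. Calegari, Dimitrov and Tang \cite{CDT} later settled the conjecture in every dimension, by much deeper methods.

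The proof in \cite{FM} starts from the holomorphic form of least weight for $\rho$, which satisfies a second order differential equation \cite{M2}. That equation is solved by hypergeometric series in $1/j$, and denominators are found in these series and transferred to the $q$-expansions. The passage to an arbitrary form uses the free module theorem and a description of the differential ideals of $\CC[E_4,E_6]$, both from \cite{MM}. Reducible $\rho$ need a separate argument, based on the classification of indecomposable representations.

\medskip
We replace all of this by two computations of leading terms. Call $F$ \emph{extremal} if its components are nonzero, their orders are distinct, and
\[
m_1+m_2=\frac{k+1}{6}.
\]
The first computation shows that, outside trivial cases, repeatedly cancelling the leading term of one component with an operator $D^2-cE_4$ makes a form extremal. Here $D$ is the modular derivative. These operators visibly preserve bounded denominators, and it does not matter whether $\rho$ is irreducible. In the second computation we continue to cancel leading terms, now with operators $E_4D-\lambda E_6$. The form stays extremal, and its new leading coefficient is found by evaluating a Wronskian at a zero of $E_4$. Infinitely many primes appear in the denominators of these leading coefficients, unless $m_1-m_2$ has denominator at most $5$.

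\medskip
Several ingredients come from earlier work. The choice of the primes $Qn+P$ below, and the observation that they are too large to cancel when $Q\geq6$, are due to Franc and Mason. The Wronskian bound on the orders is due to Mathur, Mukhi and Sen \cite{MMS} and Mason \cite{M1}. Operators of the shape $E_4D-\lambda E_6$, together with constants like the one in Lemma \ref{l:raise}, occur in the work of Kaneko and Koike \cite[\S3]{KK}. Grabner \cite{G} used such operators to bound the primes in the denominators of extremal quasimodular forms, and Besrour and Sebbar \cite{BS} combined them with Wronskians to solve Schwarzian equations. Das and Mukhi \cite{DM} use differential operators that preserve bounded denominators to relate forms whose Wronskians have different numbers of zeros. What we add is the descent in Proposition \ref{p:descent}, and the extraction of unbounded denominators from a single value of the Wronskian.

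\medskip
The results to be proved are as follows. The second is the main theorem of \cite{FM}.

\begin{thm}\label{t:extremal}
Let $F$ be extremal, with $m_1-m_2=P/Q$ for coprime integers $P\geq1$ and $Q\geq6$, and with
\[
f_1=q^{m_1}(1+c_1q+c_2q^2+\cdots).
\]
Then every $c_n$ is rational. If $n\geq1$ and $p=Qn+P$ is prime, then $c_n$ has $p$-adic valuation $-1$.
\end{thm}

\begin{thm}\label{t:main}
A $2$-dimensional vector-valued modular form with rational Fourier coefficients has bounded denominators if and only if both of its components are modular forms on a congruence subgroup.
\end{thm}

The proof shows a little more: if only finitely many primes divide the denominators, then the components are modular on $\Gamma(120)$.

\section{A modular change of weight}

This section proves Theorem \ref{t:extremal}. Put $S=\sm0{-1}10$, $T=\sm1101$ and $\omega=e^{2\pi i/3}$. Let $\eta$ be Dedekind's function, and let $E_2,E_4,E_6\in1+q\ZZ[[q]]$ be the Eisenstein series. We use the following textbook facts.
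\begin{enumerate}
\item[---] The function $\eta^2$ has no zeros in the upper half-plane, and it has weight $1$ and a character $\chi$ with $\chi(T)=e^{2\pi i/12}$ and $\chi(-I)=-1$. The characters of $\Gamma$ are the twelve powers of $\chi$, and they are trivial on $\Gamma(12)$.
\item[---] The modular derivative, given in weight $k$ by $D=q\frac{d}{dq}-\frac{k}{12}E_2$, obeys the Leibniz rule. It takes forms of weight $k$ for $\rho$ to forms of weight $k+2$ for $\rho$.
\item[---] One has $DE_4=-E_6/3$, \ $E_4^3-E_6^2=1728\eta^{24}$ and $E_4(\omega)=0$.
\end{enumerate}
A \emph{scalar form} is the $1$-dimensional analogue of a vector-valued form, so it transforms by a character of $\Gamma$.

\begin{lem}\label{l:valence}
A scalar form $g$ of weight $l$ with no term of exponent less than $l/12$ is a constant multiple of $\eta^{2l}$. In particular, a nonzero scalar form of weight $l$ has order at most $l/12$.
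\end{lem}
\begin{proof}
The function $(g/\eta^{2l})^{12}$ is $\Gamma$-invariant and holomorphic, including at the cusp. Hence it is constant.
\end{proof}

If $F$ has weight $k$, its \emph{Wronskian} $W(F)=f_2Df_1-f_1Df_2$ is a scalar form of weight $2k+2$ with character $\det\rho$. If $f_i=a_iq^{m_i}+\cdots$, then
\begin{equation}\label{e:W}
W(F)=(m_1-m_2)a_1a_2\,q^{m_1+m_2}+\cdots.
\end{equation}
So when the components are nonzero and have distinct orders, Lemma \ref{l:valence} gives
\begin{equation}\label{e:defect}
d(F):=\frac{k+1}{6}-m_1-m_2\geq0,
\end{equation}
with equality exactly when $F$ is extremal.

\begin{lem}\label{l:raise}
Let $F$ be extremal of weight $k$ with $\delta=m_1-m_2>0$, and put $\lambda=m_1-k/12=(6\delta+1)/12$. Then
\[
G={}^t(g_1,g_2)=E_4DF-\lambda E_6F
\]
is extremal of weight $k+6$, with orders $m_1+1$ and $m_2$. The leading coefficient of $g_1$ is that of $f_1$ multiplied by
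\[
\frac{12(6\delta+1)(6\delta+5)}{\delta+1}.
\]
\end{lem}
\begin{proof}
Write $f_i=a_iq^{m_i}+\cdots$. The operator $E_4D-\lambda E_6$ sends $q^m$ to $(m-m_1)q^m+\cdots$. Thus $g_2=-\delta a_2q^{m_2}+\cdots$ and $g_1=bq^{m_1+1}+\cdots$, where $b$ may a priori be zero. By \eqref{e:W} and Lemma \ref{l:valence},
\[
W(F)=\delta a_1a_2\,\eta^{4k+4},\qquad W(G)=-\delta(\delta+1)ba_2\,\eta^{4k+28}.
\]
At the point $\tau=\omega$ we have $E_4=0$, so there
\[
G=-\lambda E_6F,\qquad DG=-(\lambda+\tfrac13)E_6\,DF-\lambda(DE_6)F.
\]
The last term is proportional to $F$ and does not contribute to the Wronskian. Hence, at $\omega$,
\[
W(G)=\lambda(\lambda+\tfrac13)E_6^2\,W(F)=-1728\lambda(\lambda+\tfrac13)\eta^{24}\,W(F).
\]
Comparing the two expressions for $W(G)$ gives
\[
(\delta+1)b=1728\lambda(\lambda+\tfrac13)a_1=12(6\delta+1)(6\delta+5)a_1.
\]
In particular $b\neq0$. So $G$ has orders $m_1+1$ and $m_2$, and their sum is $(k+7)/6$.
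\end{proof}

\begin{proof}[Proof of Theorem \ref{t:extremal}]
Put $\delta=P/Q$ and $c_0=1$. Repeated use of Lemma \ref{l:raise} gives extremal forms $F_0=F,F_1,F_2,\dots$, where $F_r$ has orders $m_1+r$ and $m_2$. The first component of $F_r$ has leading coefficient
\begin{equation}\label{e:product}
A_r=\prod_{i=1}^{r}\frac{12(6\delta+6i-5)(6\delta+6i-1)}{\delta+i}.
\end{equation}
The operator taking $F_i$ to $F_{i+1}$ sends $q^{m_1+s}$ to $(s-i)q^{m_1+s}+\cdots$. All coefficients of this series lie in $\ZZ[\frac1{6Q}]$, because $m_1=(k+1)/12+\delta/2$ does. Applying the operators for $i=0,\dots,r-1$ to $f_1$, we find
\begin{equation}\label{e:triangular}
A_r=r!\,c_r+\sum_{s<r}u_{rs}c_s,\qquad u_{rs}\in\ZZ[\tfrac1{6Q}].
\end{equation}
By induction, every $c_r$ is rational.

Now let $p=Qn+P$ be prime, with $n\geq1$. Then $p>6n$, $p\nmid 6Q$ and $\delta\equiv-n\pmod p$. For $1\leq i\leq n$, the numbers $6\delta+6i-5$ and $6\delta+6i-1$ are congruent modulo $p$ to integers in $[1-6n,-1]$, so they are $p$-adic units. Likewise $\delta+i$ is a unit for $1\leq i<n$, whereas $\delta+n=p/Q$. Thus $A_1,\dots,A_{n-1}$ are units and $A_n$ has valuation $-1$. Since $p\nmid n!$, equation \eqref{e:triangular} shows in turn that $c_1,\dots,c_{n-1}$ are $p$-integral and that $c_n$ has valuation $-1$.
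\end{proof}

\section{Arbitrary vector-valued modular forms}

We now prove Theorem \ref{t:main}. The first step is the reduction to extremal forms. We call $\rho$ \emph{diagonal} if every $\rho(\gamma)$ is a diagonal matrix.

\begin{prop}\label{p:descent}
Suppose that $\rho$ is not diagonal. Let $F$ be a form for $\rho$ with nonzero components and $m_1-m_2\notin\ZZ$. Let $R\subseteq\CC$ be a ring containing $1/6$, $m_1$, $m_2$ and the Fourier coefficients of $F$. Then there is an extremal form for $\rho$ with coefficients in $R$, whose orders are congruent to $m_1$ and $m_2$ modulo $\ZZ$.
\end{prop}
\begin{proof}
By symmetry we may assume that some $\rho(\gamma)$ has upper right entry $\beta\neq0$. If $d(F)=0$ there is nothing to prove, so let $d(F)>0$. Put $\lambda_i=m_i-k/12$, so that $d(F)=\frac16-\lambda_1-\lambda_2$, and consider
\[
H={}^t(h_1,h_2)=D^2F-\lambda_1(\lambda_1-\tfrac16)E_4F.
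\]
This is a form of weight $k+4$ for $\rho$, and $h_i\in q^{m_i}R[[q]]$. The coefficient of $q^{m_i}$ in $h_i$ is the leading coefficient of $f_i$ multiplied by
\[
\lambda_i(\lambda_i-\tfrac16)-\lambda_1(\lambda_1-\tfrac16)=
\begin{cases}0&(i=1),\\ (m_1-m_2)\,d(F)&(i=2).\end{cases}
\]
So $h_2$ is nonzero of order $m_2$. Then $h_1\neq0$ too, for otherwise $0=h_1|_{k+4}\gamma=\beta h_2$. The order of $h_1$ exceeds $m_1$ by a positive integer. Therefore $H$ satisfies the same hypotheses as $F$, and
\[
d(H)\leq d(F)+\tfrac46-1=d(F)-\tfrac13.
\]
By \eqref{e:defect} this step can be repeated only finitely often, so we reach a form with $d=0$.
\end{proof}

The next lemma handles the small values of $Q$. For irreducible $\rho$, compare \cite[Proposition 3.2]{M3}. We use the classical fact that the group $\langle x,y\mid x^2=y^3=(xy)^Q=1\rangle$ has order $12$, $24$, $60$ for $Q=3,4,5$ respectively \cite{CM}.

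\begin{lem}\label{l:small}
If $\rho(-I)$ and $\rho(T^Q)$ are scalar matrices, where $1\leq Q\leq5$, then $\rho$ is trivial on $\Gamma(120)$.
\end{lem}
\begin{proof}
If $Q\leq2$ we may replace $Q$ by $4$, so let $Q\in\{3,4,5\}$. Let $K\subseteq\Gamma(Q)$ be the group generated by the conjugates of $T^Q$ in $\Gamma$. The generators $x=S$ and $y=ST$ of $\Gamma/{\pm K}$ satisfy the relations above, and the quotient $\SL_2(\ZZ/Q\ZZ)/\{\pm I\}$ of this group already has order $12$, $24$, $60$ respectively. Hence $\pm K=\pm\Gamma(Q)$. As $-I\notin\Gamma(Q)$, we get $K=\Gamma(Q)$.

There is a character $\varepsilon$ of $\Gamma(Q)$, trivial on $\Gamma(120)$, which equals $-1$ on every conjugate of $T^Q$. For odd $Q$ take $\varepsilon=\chi^6$. For $Q=4$ take
\[
\varepsilon\bigl(I+4\sm abcd\bigr)=(-1)^{a+b+c}.
\]
Indeed, a conjugate of $T^4$ has the form $I+4\sm{-uv}{u^2}{-v^2}{uv}$ with $u,v$ coprime, and then $u^2-uv-v^2$ is odd.

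Since $\det\rho(-I)=1$, we have $\det\rho=\chi^{2s}$ for some integer $s$. Then $\chi^{-s}\rho$ has determinant $1$, so it sends all conjugates of $T^Q$ to the same scalar $\pm1$. On $\Gamma(Q)=K$, therefore, $\rho$ equals $\chi^sI$ or $\chi^s\varepsilon I$. Both are trivial on $\Gamma(120)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $F$ has bounded denominators, or merely that its coefficients lie in $\ZZ[1/N]$ for some $N$. We show that $f_1$ and $f_2$ are invariant under $\Gamma(120)$. This suffices, because each $f_i|_k\gamma$ is a linear combination of $f_1$ and $f_2$. So the $f_i$ are meromorphic at all cusps, and holomorphic there if $F$ has no negative exponents.

If $f_1,f_2$ are linearly dependent, or if $\rho$ is diagonal, then each $f_i$ is a scalar form and is invariant under $\Gamma(12)$. Assume that neither holds. Linear independence gives
\[
\rho(-I)=(-1)^kI,\qquad\rho(T)=\diag(e^{2\pi im_1},e^{2\pi im_2}).
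\]
Let $Q$ be the denominator of $m_1-m_2$. Then $\rho(T^Q)$ is scalar, and if $Q\leq5$ we are done by Lemma \ref{l:small}.

Suppose that $Q\geq6$. Enlarge $N$ so that $\ZZ[1/N]$ contains $1/6$, $m_1$ and $m_2$. Proposition \ref{p:descent} gives an extremal form with coefficients in $\ZZ[1/N]$, whose orders differ by a fraction with denominator $Q$. Put the component of larger order first and divide the form by the leading coefficient of that component. This at most conjugates $\rho$ and enlarges $N$. By Theorem \ref{t:extremal}, there is now an integer $P\geq1$ coprime to $Q$ such that every prime $Qn+P$ with $n\geq1$ divides $N$. This contradicts Dirichlet's theorem that there are infinitely many such primes.

The converse is classical. The space of cusp forms of a given weight $\geq2$ on $\Gamma(M)$ has a basis with integral Fourier coefficients \cite[Theorem 3.52]{Sh}. If $f_i$ is modular on $\Gamma(M)$ and has rational coefficients, then for large $r$ the form $\eta^{24r}f_i$ is a rational combination of such a basis. As $\eta^{-24r}$ has integral coefficients, $f_i$ has bounded denominators.
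\end{proof}

\section{Final remarks}

The results of \cite{FM} on differential equations also follow. Let $m_1>m_2$ be rational, with $\delta=m_1-m_2\notin\ZZ$ and $k=6(m_1+m_2)-1\in\ZZ$. The solution space of the weight $k$ equation
\[
D^2f=\frac{36\delta^2-1}{144}E_4f
\]
is stable under $\Gamma$. Its Frobenius solutions $f_i\in q^{m_i}(1+q\QQ[[q]])$ are therefore the components of an extremal form. So Theorem \ref{t:extremal} contains \cite[Proposition 2.5]{FM}. Together with Lemma \ref{l:small} and Theorem \ref{t:main}, it shows that $f_1$ and $f_2$ both have bounded denominators exactly when $\delta$ has denominator at most $5$, which is \cite[Theorem 1.1]{FM}.

\medskip
As an illustration, take the example $m_1=3/10$, $m_2=1/5$, $k=2$ of \cite[\S4]{FM}. Here \eqref{e:product} gives $A_1=5376/55$, while \eqref{e:triangular} reads $A_1=c_1+516/5$. Hence $c_1=-60/11$, which exhibits the first prime of the form $10n+1$. By contrast, for $\delta=1/5$ the factor $\delta+2=11/5$ in the denominator of $A_2$ is cancelled by $6\delta+1=11/5$. This is the case of the Rogers--Ramanujan functions.

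\medskip
Finally, the rationality of the orders is quoted in \cite{FM} from \cite{AM}. In dimension $2$ the Wronskian gives this as well.

\begin{lem}\label{l:rational}
Allow complex exponents $m_i$ in the definition of a vector-valued modular form. If the Fourier coefficients of $F$ are rational, then each nonzero component has rational order.
\end{lem}
\begin{proof}
If $f_1,f_2$ are linearly dependent, they transform by a character, so the orders lie in $\frac1{12}\ZZ$. Otherwise $\det\rho(T)=e^{2\pi i(m_1+m_2)}$, so $s=12(m_1+m_2)$ is an integer and $\det\rho=\chi^s$. Suppose that $\delta=m_1-m_2\notin\QQ$, and put $g=f_1f_2$. Then
\[
\eta^{-2s}W(F)=\delta\,\eta^{-2s}g+h,\qquad\text{where }\eta^{-2s}g,\ h\in\QQ[[q]].
\]
The left side is a holomorphic modular form on $\Gamma$ of weight $2k+2-s$, hence a linear combination of monomials in $E_4,E_6$ of that weight. Apply to every Fourier coefficient a $\QQ$-linear map $\CC\to\QQ$ with $1\mapsto0$ and $\delta\mapsto1$. This shows that $\eta^{-2s}g$ is such a combination too, so $g$ is a scalar form of weight $2k+2$. Thus $g|_{2k}S$ is a nonzero multiple of $\tau^2g$, which is a generalized eigenvector of $T$ but not an eigenvector. On the other hand, $g|_{2k}S$ lies in the span of $f_1^2$, $f_1f_2$, $f_2^2$, on which $T$ is diagonalizable. This is a contradiction. So $\delta$ is rational, and hence so are $m_1$ and $m_2$.
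\end{proof}

\begin{thebibliography}{MMS}

\bibitem[AM]{AM} G. Anderson and G. Moore, \emph{Rationality in conformal field theory}, Comm. Math. Phys. \textbf{117} (1988), 441--450.

\bibitem[BS]{BS} K. Besrour and A. Sebbar, \emph{Hypergeometric solutions to Schwarzian equations}, arXiv:2403.04973.

\bibitem[CDT]{CDT} F. Calegari, V. Dimitrov and Y. Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. \textbf{38} (2025), 627--702.

\bibitem[CM]{CM} H. S. M. Coxeter and W. O. J. Moser, \emph{Generators and Relations for Discrete Groups}, 4th ed., Springer, 1980.

\bibitem[DM]{DM} A. Das and S. Mukhi, \emph{Unlocking the Wronskian tower: a simplification of the holomorphic modular bootstrap}, arXiv:2607.18375.

\bibitem[FM]{FM} C. Franc and G. Mason, \emph{Fourier coefficients of vector-valued modular forms of dimension $2$}, Canad. Math. Bull. \textbf{57} (2014), 485--494. Numbering as in arXiv:1304.4288.

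\bibitem[G]{G} P. J. Grabner, \emph{Quasimodular forms as solutions of modular differential equations}, arXiv:2002.02736.

\bibitem[KK]{KK} M. Kaneko and M. Koike, \emph{On modular forms arising from a differential equation of hypergeometric type}, Ramanujan J. \textbf{7} (2003), 145--164.

\bibitem[MM]{MM} C. Marks and G. Mason, \emph{Structure of the module of vector-valued modular forms}, J. Lond. Math. Soc. \textbf{82} (2010), 32--48.

\bibitem[M1]{M1} G. Mason, \emph{Vector-valued modular forms and linear differential operators}, Int. J. Number Theory \textbf{3} (2007), 377--390.

\bibitem[M2]{M2} G. Mason, \emph{$2$-dimensional vector-valued modular forms}, Ramanujan J. \textbf{17} (2008), 405--427.

\bibitem[M3]{M3} G. Mason, \emph{On the Fourier coefficients of $2$-dimensional vector-valued modular forms}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1921--1930.

\bibitem[MMS]{MMS} S. D. Mathur, S. Mukhi and A. Sen, \emph{On the classification of rational conformal field theories}, Phys. Lett. B \textbf{213} (1988), 303--308.

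\bibitem[Sh]{Sh} G. Shimura, \emph{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
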